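\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Def}{DEFINITION}[section]
\newtheorem{Theo}[Def]{THEOREM}
\newtheorem{Prop}[Def]{PROPOSITION}
\newtheorem{Lem}[Def]{LEMMA}
\newtheorem*{Theo2}{THEOREM}
\theoremstyle{definition}
\newtheorem{Rem}[Def]{REMARK}
\newtheorem{Ex}[Def]{EXAMPLE}

\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\fG}{\mathfrak G}
\newcommand{\fI}{\mathfrak I}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\Q}{\mathsf Q}

\title[Locally constant Monge-Amp\`ere equations]{Locally constant Monge-Amp\`ere structures and equations of arbitrary type}
\author{Claude}
\date{Autonomous unpublished manuscript}

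\begin{document}

\begin{abstract}
Banos characterized the non-degenerate symplectic Monge-Amp\`ere structures in dimension $6$ which have constant coefficients in a Darboux chart. We remove the non-degeneracy assumption, and we give explicit criteria for an arbitrary smooth Monge-Amp\`ere equation in three variables to be contact equivalent to one with constant coefficients. In $n$ variables we prove that both the symplectic and the contact problem are decided by jets of finite order, and that the optimal order is doubly exponential in $n$. For symplectic structures the order $2$ suffices when $n=3$, and for closed orbits in every dimension. It does not suffice in general for any $n\geq5$.
\end{abstract}

\maketitle

\section{Introduction}

A Monge-Amp\`ere equation in $n$ variables is a linear relation between the minors of the Hessian matrix $A=\Hess u$ of an unknown function $u$. For $n=3$ it reads
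$$
a\det A+\tr(b\,\adj A)+\tr(cA)+e=0,
$$
with coefficients depending smoothly on $(x,u,\nabla u)$. It is called symplectic when they do not depend on $u$. A problem which goes back to Lie is to recognize the equations whose coefficients can be made constant by a contact transformation. We call them \emph{locally constant}.

Lychagin \cite{L} encodes a symplectic equation by a \emph{Monge-Amp\`ere structure} $(\Omega,\omega)$, that is, a symplectic form and an $n$-form with $\Omega\wedge\omega=0$. For $n=2$ the problem is well understood \cite{LR,Tu,KLR}. For $n=3$ the form $\omega$ has a quadratic covariant $q_\omega$, a scalar invariant $\lambda(\omega)$ and, if $\lambda(\omega)\neq0$, a dual form $\hat\omega$ \cite{LRC,Hi}. Banos \cite{B2} proved the following.

\begin{Prop}\label{banos}
A Monge-Amp\`ere structure in dimension $6$ with $\lambda(\omega)=\pm1$ has constant coefficients in some Darboux chart near each point if and only if $d\omega=d\hat\omega=0$ and the metric $q_\omega$ is flat.
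\end{Prop}

For any $n$, Lychagin, Rubtsov and Chekalov \cite{LRC} gave a criterion of the second order, assuming that the stabilizer of $\omega$ has zero first prolongation (see also \cite{Kr,KLR}). For $n=3$ this assumption excludes every form with $\lambda=0$. (The table in \cite{B1} admits the Laplace and wave forms, but their prolongations contain the cubic solutions of the equation.)

We first remove the non-degeneracy assumption. Let $\check\omega$ be the cubic covariant of $\omega$, which is defined for all $\omega$ and is a multiple of $\hat\omega$ when $\lambda\ne0$. A field of quadratic forms, possibly degenerate, is called \emph{flat} if its coefficients are constant in some local coordinates.

\begin{Theo2}{\bf\ref{main}.}
A Monge-Amp\`ere structure in dimension $6$, with $\omega$ nowhere zero, is locally constant if and only if
$$
\begin{cases}
d\omega=d\check\omega=0,\\
q_\omega\text{ is flat.}
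\end{cases}
$$
\end{Theo2}

We then remove the assumption that the equation is symplectic. Theorem \ref{contact} gives explicit criteria of contact equivalence to each of the eight equations with constant coefficients in three variables.

The conditions of Theorem \ref{main} are of order two, so it is natural to ask for a criterion of order two in every dimension and for every type. No such criterion exists, and we determine how the necessary order grows. Call a structure or an equation \emph{$k$-flat} if at every point it agrees to order $k$, in a suitable chart, with a fixed constant model (Definition \ref{kflat}). Let $\kappa(n)$ be the least $k$ such that all $k$-flat structures in $n$ variables are locally constant. Define $\kappa^c(n)$ in the same way for general equations and contact charts.

\begin{Theo}\label{order}
Let $n\geq2$.
\begin{enumerate}
\item Both $\kappa(n)$ and $\kappa^c(n)$ are finite. They lie between $2^{2^{n/44-2}}-2$ and $2^{2^{2n+2}}$.
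\item $\kappa(3)=2$, whereas $\kappa(n)\geq3$ and $\kappa^c(n)\geq3$ for all $n\geq5$.
\item If the model $\omega_0$ has a closed orbit under $Sp(2n,\C)$, then every $2$-flat structure with this model is locally constant.
\end{enumerate}
\end{Theo}

For $n=3$ the non-zero forms with a closed orbit are exactly the non-degenerate ones, so (3) extends Banos' setting to all dimensions. We do not know whether $\kappa(4)=2$.

Several earlier works are close to ours. Fei \cite{Fei} studied the system $d\omega=d\check\omega=0$ for degenerate forms. He showed that it makes $\lambda$ constant, and he found Hessian structures on the leaves of $\ker q_\omega$. The closed form $\theta\wedge\omega$ in Theorem \ref{contact} is the Poincar\'e-Cartan form of Bryant, Griffiths and Grossman \cite{BGG}, who also relate it to conformal geometry. The contact geometry of equations of Goursat type is studied in \cite{AAMP}, and that of equations with a Lagrangian pair in \cite{IM}. The formal theory of Section 5 follows Guillemin \cite{Gu}. De Le\'on, Izquierdo-L\'opez and Lainz \cite{LIL} recently found $3$-forms in dimension $2j+5$ whose flatness involves a condition of order $j$; no symplectic or contact structure is present there.

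Section 2 fixes the definitions, and Section 3 recalls the linear algebra of effective $3$-forms. Section 4 treats three variables. Section 5 proves Theorem \ref{order}, with two algebraic lemmas deferred to the Annex. Everything is local and of class $C^\infty$.

\section{Effective forms and Monge-Amp\`ere structures}

Let $V=\R^{2n}$, with coordinates $(x,p)$ and $\Omega_0=\sum dx_i\wedge dp_i$. An $n$-form $\omega$ is \emph{effective} if $\Omega_0\wedge\omega=0$. For a symmetric matrix $A$, write the restriction of $\omega$ to the plane $p=Ax$ as $F_\omega(A)\,dx_1\wedge\dots\wedge dx_n$. The map $\omega\mapsto F_\omega$ identifies the space $\Lambda^n_\varepsilon(V^*)$ of effective forms with the span of the minors of $A$, including the constant $1$ \cite{L}.

Let $J^1=V\times\R$, with contact form $\theta_0=du-\sum p_i\,dx_i$. The projection identifies each contact plane with $V$.

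\begin{Def}
A Monge-Amp\`ere structure $(\Omega,\omega)$ is locally constant if $\omega$ has constant coefficients in a Darboux chart near each point.

A Monge-Amp\`ere equation on a contact manifold $(M^{2n+1},C)$ is a line subbundle $\cE\subset\Lambda^n_\varepsilon(C^*)$. It is locally constant if near each point, in some contact chart with values in $J^1$, it is spanned by a constant form $\omega_0$. It then reads $F_{\omega_0}(\Hess u)=0$.
\end{Def}

Give $x$ and $p$ the weight $1$, and $u$ the weight $2$.

\begin{Def}\label{kflat}
Fix $\omega_0\neq0$ in $\Lambda^n_\varepsilon(V^*)$ and $k\geq0$. A structure is $k$-flat with model $\omega_0$ if every point is the origin of a Darboux chart in which $\omega=\omega_0+\eta$, where the Taylor series of the coefficients of $\eta$ contain only terms of weight $>k$. An equation is $k$-flat if every point is the origin of a contact chart in which $\cE$ is spanned by such a form.
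\end{Def}

Thus $0$-flat means of constant algebraic type. We shall often use the following fact: the transformation $(x,p,u)\mapsto(x,p+dh,u+h)$, where $h=h(x)$, pulls back the form with polynomial $F(A+B(x))$ to the one with polynomial
\begin{equation}\label{shift}
F\big(A+B(x)+\Hess h(x)\big).
\end{equation}

\section{Geometry of effective $3$-forms in dimension $6$}

Let $n=3$. Define $K$, $\lambda$, $q_\omega$ and $\check\omega$ by
$$
i_{KX}\tfrac{\Omega^3}{6}=i_X\omega\wedge\omega,\qquad K^2=\lambda(\omega)\,\mathrm{Id},
$$
$$
q_\omega(X,Y)=\Omega(KX,Y),\qquad \check\omega(X,Y,Z)=\omega(KX,Y,Z).
$$
Then $q_\omega$ is symmetric and $\check\omega$ is a $3$-form \cite{Hi,B2,Fei}. By \cite{LRC,B1}, every non-zero effective form is symplectically equivalent to a multiple of one of the eight forms of Table \ref{tab}.

\begin{table}[ht]
\begin{tabular}{|c|l|}
\hline
rank of $q_\omega$ & $F_\omega(A)$\\ \hline
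$6$ & $\det A-1$,\quad $\tr A-\det A$,\quad $A_{11}+A_{22}-A_{33}+\det A$\\ \hline
$3$ & $A_{11}+A_{22}\pm A_{33}$\\ \hline
$1$ & $A_{11}\pm A_{22}$\\ \hline
$0$ & $A_{11}$\\ \hline
\end{tabular}
\caption{Effective $3$-forms in dimension $6$}\label{tab}
\end{table}

If $F_\omega=\tr(aA)+b$, a computation with diagonal $a$ gives
\begin{equation}\label{adj}
q_\omega=c\sum(\adj a)_{ij}\,dx_i\,dx_j
\end{equation}
for a universal constant $c\neq0$.

\begin{Lem}\label{lin}
Let $r$ be the rank of $q_\omega$.
\begin{enumerate}
\item If $r=6$, then $\omega=\alpha+\beta$ and $\check\omega=\mu(\alpha-\beta)$. Here $\alpha,\beta$ are decomposable, possibly complex, with complementary kernels, and $\mu^2=\lambda\neq0$.
\item If $r=3$, then $\ker q_\omega$ is Lagrangian and $\omega$ has no linear factor. In any linear Darboux coordinates with $\ker q_\omega=\{x=0\}$ one has $F_\omega=\tr(aA)+b$, with $\det a\neq0$.
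\item If $r=1$, then $q_\omega=\pm c\,\xi^2$ and $\omega=\xi\wedge\sigma$ for a covector $\xi$. Let $\cH=\ker\xi$ and $\ell=\cH^\perp$. For $\epsilon=1$ or $\epsilon=i$, the forms $\Omega\pm\epsilon\sigma$ are decomposable on $\cH$. Their kernels $\cD_\pm$ have dimension $3$, are $\Omega$-orthogonal, and meet in $\ell$.
\item If $r=0$, then $\omega$ is decomposable and its kernel is Lagrangian.
\end{enumerate}
\end{Lem}

\begin{proof}
These properties are read off the normal forms. For (2), note also that the stabilizer of $\{x=0\}$ acts on $A$ by affine maps and multiplies $F_\omega$ by constants.
\end{proof}

In (3) the spaces $\cD_\pm$ are real if $\epsilon=1$, and complex conjugate if $\epsilon=i$. The unordered pair $\{\cD_+,\cD_-\}$ depends only on the lines spanned by $\omega$ and $\Omega$.

\section{Locally constant structures and equations in three variables}

\subsection{Symplectic structures}

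A field $q$ of quadratic forms is flat exactly when three conditions hold: its rank is locally constant, $L_Yq=0$ for every section $Y$ of $\ker q$, and the metric induced on the space of leaves of $\ker q$ has zero curvature.

\begin{Theo}\label{main}
A Monge-Amp\`ere structure in dimension $6$, with $\omega$ nowhere zero, is locally constant if and only if $d\omega=d\check\omega=0$ and $q_\omega$ is flat. If $q_\omega$ is degenerate, the condition $d\check\omega=0$ may be omitted.
\end{Theo}

\begin{proof}
The conditions are clearly necessary. Assume them, and let $r$ be the rank of $q_\omega$.

\emph{Case $r=6$.} Use the bigrading in which $\alpha$ has type $(3,0)$ and $\beta$ has type $(0,3)$. The form $d\alpha$ has types $(3,1)$ and $(2,2)$, and $d\beta$ has types $(1,3)$ and $(2,2)$. So $d\alpha=-d\beta$ has type $(2,2)$. Comparing types in
$$
0=d\check\omega=d\mu\wedge(\alpha-\beta)+2\mu\,d\alpha
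$$
gives $d\mu=0$ and $d\alpha=0$. Proposition \ref{banos} now applies to a constant multiple of $\omega$.

\emph{Case $r=3$.} Write $q_\omega=\sum_{i=1}^3\pm dx_i^2$. The level sets of $x$ are Lagrangian, so $x$ extends to Darboux coordinates $(x,p)$. By Lemma \ref{lin}, $F_\omega=\tr(aA)+b$. By \eqref{adj} the matrix $\adj a$ is constant. It determines $a$ up to sign, so $a$ is constant. Then $0=d\omega=db\wedge dx_1\wedge dx_2\wedge dx_3$, whence $b=b(x)$. The constant coefficient equation $\tr(a\Hess h)=-b$ has a smooth local solution, and \eqref{shift} removes $b$.

\emph{Case $r=1$.} Flatness gives $\xi=dt$, and $d\omega=0$ says that $\sigma$ is closed on the level sets of $t$. So are the decomposable forms $\Omega\pm\epsilon\sigma$, and therefore $\cD_\pm$ are involutive. Apply the Frobenius theorem if $\epsilon=1$, and Nirenberg's complex Frobenius theorem \cite{Ni} if $\epsilon=i$. We obtain
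$$
\Omega+\epsilon\sigma\equiv df_1\wedge df_2,\qquad \Omega-\epsilon\sigma\equiv dg_1\wedge dg_2\pmod{dt},
$$
with $g=\bar f$ if $\epsilon=i$. (A priori a factor appears in front of $df_1\wedge df_2$. By closedness it is a function of $(f,t)$, holomorphic in $f$ if $\epsilon=i$, and we absorb it into $f_1$.) Hence
$$
\Omega=\tfrac12(df_1\wedge df_2+dg_1\wedge dg_2)+\gamma\wedge dt.
$$
Since $d\gamma\wedge dt=0$, we may take $\gamma=d\tau$. As $\Omega$ is non-degenerate, $(f,g,t,\tau)$ provide coordinates, after taking real and imaginary parts if necessary. Both $\Omega$ and $\omega=dt\wedge\sigma$ are constant in them.

\emph{Case $r=0$.} The form $\omega$ is closed and decomposable, so $\omega=dx_1\wedge dx_2\wedge dx_3$ for suitable functions $x_i$. Their level sets are Lagrangian, and we extend $x$ to Darboux coordinates.
\end{proof}

\begin{Rem}
A symplectic equation determines $\omega$ only up to a function. To apply the theorem, fix this function by $|\lambda|=1$ if $r=6$, and by $d\omega=0$ if $r=3$ or $r=0$. If $r=1$, fix it by $q_\omega=\pm dt^2$, where $t$ is any function with $\ker dt=\cH$. If the normalization is impossible, the equation is not symplectically equivalent to a constant one.
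\end{Rem}

\begin{Ex}
When $r=6$ the condition $d\check\omega=0$ cannot be omitted in general. Put
$$
\theta^1=dx_1,\quad\theta^2=dx_2+y_2\,dy_3,\quad\theta^3=dx_3,
$$
$$
\eta_1=dy_1+x_1\,dx_3+x_1y_2\,dy_2,\quad\eta_2=dy_2,\quad\eta_3=dy_3.
$$
Then $\Omega=\sum\theta^i\wedge\eta_i$ is closed. For $\alpha=\theta^1\wedge\theta^2\wedge\theta^3$ and $\beta=\eta_1\wedge\eta_2\wedge\eta_3$ one finds $d\alpha=-d\beta\neq0$. So $\omega=\alpha+\beta$ is closed and $\check\omega$ is not. Yet $q_\omega$ is a constant multiple of the flat metric
$$
dx_1\,dy_1+dx_2\,dy_2+(dx_3+y_2\,dy_2)(dy_3+x_1\,dx_1).
$$
\end{Ex}

\subsection{General equations}

Let $\cE$ be an equation on $(M^7,C)$. A \emph{gauge} is a pair $(\theta,\omega)$ consisting of a contact form and a nowhere zero section of $\cE$. We compute $\lambda$, $q_\omega$ and $\check\omega$ with $\Omega=d\theta|_C$. We extend $\omega$, $\check\omega$ and $q_\omega$ to $TM$ by putting the Reeb field in their kernels. The rank $r$ of $q_\omega$ does not depend on the gauge.

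Call $\cE$ \emph{variational} if $\Pi=\theta\wedge\omega$ is closed in some gauge. Suppose $r\geq3$. Then $\omega$ has no linear factor, so the equation $d(f\Pi)=0$ prescribes $d\log f$ on $C$. Hence a closed $\Pi$ is unique up to a constant factor, and its existence is decided by differentiation (see \cite{BGG}). The change $(\theta,\omega)\mapsto(f\theta,f^{-1}\omega)$ preserves $\Pi$, multiplies $\lambda$ by $f^{-10}$, and multiplies $q_\omega|_C$ by $f^{-4}$. So the gauges named below exist and are unique up to sign.

For a distribution $\cD$ we write $\cD'=\cD+[\cD,\cD]$.

\begin{Theo}\label{contact}
A Monge-Amp\`ere equation in three variables is locally constant if and only if $r$ is locally constant and the corresponding condition holds.
\begin{enumerate}
\item $r=6$. The equation is variational. In the gauge with $\theta\wedge\omega=\Pi$ and $|\lambda|=1$, one has $d\omega=d\check\omega=0$ and $q_\omega$ is flat.
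\item $r=3$. The equation is variational. There are a local submersion $\pi:M\to\R^3$ and a flat metric $g$ such that $q_\omega|_C$ is a positive multiple of $\pi^*g|_C$. In the gauge with $\theta\wedge\omega=\Pi$ and $q_\omega|_C=\pi^*g|_C$, one has $d\omega=0$.
\item $r=1$. The distributions $\cH'$, $\cD_+'$, $\cD_-'$ are involutive, of ranks $6$, $4$, $4$.
\item $r=0$. The distribution $\ker\omega\subset C$ is involutive.
\end{enumerate}
In (2) the fibres of $\pi$ are unique, and the last condition does not depend on the choice of $g$.
\end{Theo}

\begin{proof}
The forms of Table \ref{tab} satisfy these conditions in the gauge $(\theta_0,\omega_0)$, up to constant factors. We prove the converse.

\emph{Case $r=6$.} The closed form $\omega$ is annihilated by the Reeb field, so it descends to the space of Reeb orbits, as does $d\theta$. If $q_\omega=\sum\pm dy_i^2$, the functions $y_i$ descend too. Theorem \ref{main} gives Darboux coordinates $(x,p)$ on the quotient in which $\omega$ is constant. Finally, $\theta+\sum p_i\,dx_i$ is closed, so it equals $du$ for some function $u$.

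\emph{Case $r=3$.} Write $\pi=(x_1,x_2,x_3)$, with $g=\sum\pm dx_i^2$. The distribution $L=C\cap\ker d\pi$ equals $\ker q_\omega|_C$, so it is Legendrian. Thus $[L,L]\subset C\cap\ker d\pi=L$. Choose $u$ so that $(x,u)$ are first integrals of $L$. Then $C=\ker\theta_0$ in coordinates $(x,p,u)$. By Lemma \ref{lin} and \eqref{adj},
$$
\Pi=\mu\,\theta_0\wedge(\omega_1+b\,dx_1\wedge dx_2\wedge dx_3),
$$
where $\omega_1$ is the constant form of the Laplacian of $g$. The terms of $d\Pi$ which contain two factors $dp$ show that $\mu=\mu(x,u)$. Replacing $u$ by $\int|\mu|^{1/2}du$, and changing $p$ and $b$ accordingly, we make $\mu=\pm1$. By \eqref{adj}, the pair $(\theta_0,\omega_1+b\,dx_1\wedge dx_2\wedge dx_3)$ is now the gauge of the statement, up to constants. So $d\omega=0$ means that $b=b(x)$, and \eqref{shift} removes $b$.

Let $(\tilde\pi,\tilde g)$ be another choice. Since $\tilde\pi$ is constant along $L$, the form $G=\tilde\pi^*\tilde g$ is a quadratic form in $(dx,du)$ independent of $p$. Its restriction to the hyperplane $du=\sum p_i\,dx_i$ is proportional to $g$ for all $p$ in an open set. Differentiating in $p_i$ shows that $G(\partial_u,\cdot)\,dx_i$ is proportional to $g$ on that hyperplane. This product has rank at most $2$, so it vanishes. Hence $G(\partial_u,\cdot)=0$, and the two maps have the same fibres. Finally, the conformal covariance of the Laplacian turns $\Delta_gu=0$ into $\Delta_{\tilde g}\tilde u=0$ by a rescaling of $u$. So if the last condition holds for $g$, it holds for $\tilde g$.

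\emph{Case $r=1$.} Write $\cH'=\ker dt$, and compute modulo $dt$. We have $\cD_\pm'\cap C=\cD_\pm$ and $\cD_+'+\cD_-'=\cH'$. The real or complex Frobenius theorem gives first integrals $(t,f_1,f_2)$ of $\cD_-'$ and $(t,g_1,g_2)$ of $\cD_+'$, with $g=\bar f$ if $\epsilon=i$. The forms $\theta,df_1,df_2,dg_1,dg_2$ are independent. Put $\nu_+=df_1\wedge df_2$ and $\nu_-=dg_1\wedge dg_2$. Since $\cD_+\perp\cD_-$, we have $d\theta=a_+\nu_++a_-\nu_-$ on $\cH$, with $a_\pm\neq0$.

Put $\vartheta=\theta/a_+$ and $m=a_-/a_+$. Then $d\vartheta=\phi\wedge\vartheta+\nu_++m\nu_-$ for some $1$-form $\phi$, and differentiation gives
\begin{equation}\label{dd}
d\phi\wedge\vartheta-\phi\wedge\nu_++(dm-m\phi)\wedge\nu_-=0.
\end{equation}
On $\cH$ the last two terms vanish separately, because no non-zero $3$-form is divisible by both $\nu_+$ and $\nu_-$. So we may take $\phi$ in the span of $df_1,df_2$. Reducing \eqref{dd} modulo $df_1,df_2$ then shows that $m=m(f,g,t)$. The two remaining terms of \eqref{dd} must now vanish separately:
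$$
\phi=d_f\log m,\qquad d_gd_f\log m=0.
$$
Hence $m=k_-(g,t)/k_+(f,t)$. If $\epsilon=i$ then $|m|=1$, so we may take $k_+$ holomorphic in $f$ and $k_-=\bar k_+$. Absorb $k_+$ into $f_1$ and $k_-$ into $g_1$, and divide $\theta$ by the real function $a_+/k_+=a_-/k_-$. Now $a_\pm=1$, hence $m=1$, $\phi=0$ and $d\theta\equiv\nu_++\nu_-$. Therefore
$$
\theta=du+f_1\,df_2+g_1\,dg_2+\tau\,dt.
$$
These functions provide coordinates because $\theta$ is a contact form. In them $\cE$ is spanned by the constant form $\epsilon\,dt\wedge(\nu_+-\nu_-)$.

\emph{Case $r=0$.} An involutive Legendrian distribution is the vertical distribution of some contact chart. In that chart $\cE$ is spanned by $dx_1\wedge dx_2\wedge dx_3$.
\end{proof}

The case $r=0$ is classical (see \cite{AAMP}). The case $r=1$ is a version with a parameter of Lie's characterization of the wave equation in two variables.

\section{Locally constant structures and equations in $n$ variables}

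\subsection{Formal obstructions}

We treat structures and equations together, and call either one an \emph{object}. The model lives on $N=V$ or on $N=J^1$. The translations of $V$, respectively the Heisenberg group of maps
$$
(x,p,u)\mapsto(x+a,\,p+b,\,u+b\cdot x+c),
$$
act simply transitively on $N$ and preserve the model. For $v\in V$ let $X_v$ be the constant field $v$, respectively its lift to $\ker\theta_0$. These fields are invariant under the group. They generate an algebra $\cU$ of differential operators, graded by weight. It is $S(V)$ in the first case, and the enveloping algebra of the Heisenberg algebra in the second.

Let $\fh\subset\fsp(V)=S^2V^*$ be the stabilizer of $\omega_0$, respectively of the line $\R\omega_0$. Choose a basis $(Q_\alpha)$ of $\fh^\perp\subset S^2V$, and regard it as a family in $\cU$ through $vw\mapsto\frac12(X_vX_w+X_wX_v)$. Put $\Q h=(Q_\alpha h)$.

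Let $Z_h$ be the Hamiltonian or contact field with generating function $h$. It acts on the frame $(X_v)$ by an endomorphism whose component in $\fsp(V)$ is the symmetrization of $X_vX_wh$, up to a fixed factor. The remaining component is scalar, and is zero in the Hamiltonian case. Identify the tangent space to the orbit of the model with $\fsp(V)/\fh$. Then the variation of the model under $Z_h$ is $\Q h$. So the polynomial symmetries form the graded Lie algebra $\fG=\ker\Q$; we write $\fG_j$ for its part of weight $j+2$.

A \emph{syzygy} of weight $d$ is a family $P_\alpha\in\cU$ of weight $d-2$ with $\sum P_\alpha Q_\alpha=0$. The pairing $(P,f)\mapsto(Pf)(0)$ between $\cU$ and the polynomials is perfect in each weight. Hence, for a family $\eta=(\eta_\alpha)$ of polynomials of weight $j$,
\begin{equation}\label{dual}
\eta\in\operatorname{Im}\Q\iff\sum P_\alpha\eta_\alpha=0\ \text{ for all syzygies of weight }j+2.
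\end{equation}

\begin{Prop}\label{step}
If the left module of syzygies has no minimal generator of weight $k+3$, then a $k$-flat object is $(k+1)$-flat.
\end{Prop}

\begin{proof}
Take a chart as in Definition \ref{kflat}, and let $\eta$ be the term of weight $k+1$. Since the algebraic type is constant, $\eta$ takes values in $\fsp(V)/\fh$.

Let $Y_v$ be the generator of the transitive group which equals $X_v$ at the origin. Translate the object by $\exp(tY_v)$ and take its weighted $k$-jet at the origin. By $k$-flatness at nearby points, this curve of jets stays in the orbit of the jet of the model under changes of chart. Its derivative at $t=0$ is $Y_v\eta$. So $Y_v\eta$ is tangent to that orbit, which means that $Y_v\eta\in\operatorname{Im}\Q$.

The field $Y_v$ commutes with $\cU$. Hence every syzygy $P$ of weight $k+2$ satisfies
$$
\sum(X_vP_\alpha\eta_\alpha)(0)=\sum(P_\alpha Y_v\eta_\alpha)(0)=0.
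$$
By hypothesis the syzygies $X_vP$ span those of weight $k+3$. So $\eta=\Q h$ by \eqref{dual}, and the flow of $-Z_h$ removes $\eta$.
\end{proof}

Aschenbrenner and Leykin \cite[Corollary 0.3]{AL} prove the following bound. In the enveloping algebra of a Lie algebra of dimension $m$, the syzygies between elements of degree at most $2$ are generated by syzygies whose components have degree at most $3\cdot2^{2^m+1}$. Here $m\leq2n+1$, and the weight is at most twice the degree. So our syzygies are generated in weights at most $6\cdot2^{2^{2n+1}+1}+2$. By Proposition \ref{step},
\begin{equation}\label{upper}
\text{a $2^{2^{2n+2}}$-flat object is $k$-flat for every $k$.}
\end{equation}

\subsection{From formal charts to smooth charts}

We use the solution of the integrability problem for pseudogroups containing the translations, due to Goldschmidt and Spencer \cite{GS,Go}. For flat pseudogroups and $G$-structures see also \cite{BM,Mo}. An \emph{almost $\Gamma$-structure} consists of smooth reductions of the frame bundles of all orders to the isotropy jet groups of $\Gamma$, projecting onto one another.

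\begin{Theo}[Goldschmidt-Spencer]\label{GS}
Let $\Gamma$ be a Lie pseudogroup on $\R^m$ which contains the translations. A smooth almost $\Gamma$-structure which is formally equivalent to the standard one at every point is locally equivalent to it. In particular, a formally flat $G$-structure is flat.
\end{Theo}

The question for $G$-structures is listed as open in \cite{LIL}; we rely on the references above. We use Theorem \ref{GS} only for the upper bound in Theorem \ref{order}(1) and for Theorem \ref{order}(3). It does not apply directly to equations, since a transitive abelian algebra cannot preserve a contact structure.

\begin{Prop}\label{smooth}
An object which is $k$-flat for every $k$ is locally constant.
\end{Prop}

\begin{proof}
Suppose that a transformation fixes the origin and preserves the $k$-jet of the model. Then it agrees to that order with a symmetry. Indeed, its part of weight zero is a symmetry. Once this is removed, its leading term is a field $Z_h$ with $\Q h=0$, which can be removed in turn.

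It follows that each point has a \emph{formal chart} in which the object equals the model, and that two such charts differ by a formal symmetry. The jets of the object lie in a single orbit, so the $j$-jets of formal charts form a smooth principal bundle for each $j$. Working locally, we reduce its group to the identity component. Thus an invariant distribution or tensor on the model has a smooth counterpart on the manifold, which satisfies the same differential identities.

A structure, or a line of forms on a symplectic manifold, is a $G$-structure. Theorem \ref{GS} settles these cases. Now let $\cE$ be an equation on $M$.

The linear factors of $\omega_0$ span an isotropic space. Indeed, for effective forms $\xi\wedge\omega_0=0$ is equivalent to $i_{\xi^\sharp}\omega_0=0$, and we contract $\xi'\wedge\omega_0=0$ with $\xi^\sharp$. So we can write
$$
\omega_0=dx_1\wedge\dots\wedge dx_r\wedge\omega',
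$$
where $\omega'$ is an effective form in the other $2(n-r)$ variables, without linear factor. If $r=n$, the kernel of $\cE$ is an involutive Legendrian distribution, and we conclude as in Theorem \ref{contact}(4).

Let $r<n$. The symmetries preserve $\cH=C\cap\ker(dx_1,\dots,dx_r)$, hence also $\cH'=\ker(dx_1,\dots,dx_r)$ and $\ell=\cH^\perp$. Their generating functions are therefore
$$
\sum_{i\leq r}\xi_i(x_1,\dots,x_r)\,p_i+h',
$$
where $h'$ does not depend on $p_1,\dots,p_r$ and, for fixed $x_1,\dots,x_r$, belongs to the symmetry algebra $\fG'$ of $\R\omega'$. By Lemma \ref{dich}, either $\fG'$ is finite dimensional, or $\partial_u^2\fG'=0$ and hence $\partial_u^2\fG=0$.

\emph{First case: $\dim\fG'<\infty$.} On $M$ the distribution $\cH'$ is involutive, with first integrals $t=(t_1,\dots,t_r)$. The level sets of $t$, modulo $\ell$, form a smooth family of contact manifolds. As in the model, they carry equations which are formally equivalent to $\R\omega'$ at each point. Since $\fG'$ is finite dimensional, a jet of sufficiently high order of a formal chart determines the next jet. So the equivalences with $\R\omega'$ are the solutions of a completely integrable Pfaffian system, which depends smoothly on $t$. The Frobenius theorem gives equivalences $(x',p',u)$ depending smoothly on $t$. Then $C=\ker(du-p'\,dx'-\tau\,dt)$ for some functions $\tau_1,\dots,\tau_r$. In the resulting contact chart $\cE$ is spanned by $dt_1\wedge\dots\wedge dt_r\wedge\omega'$.

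\emph{Second case: $\partial_u^2\fG=0$.} Let $\fI$ be the ideal of $\fG$ generated by $1$, and recall that $[1,h]=\partial_uh$. We claim that $\partial_u\fI=0$. The space $\partial_u\fI$ is graded and stable under $\fG_{<0}$. If it were non-zero it would contain $1$, so it is enough to show that $\partial_u\fI_0=0$. By the Poincar\'e-Birkhoff-Witt theorem,
$$
\fI_0=\partial_u\fG_2+[\fG_1,\partial_u\fG_1].
$$
The first summand is killed by $\partial_u$. So is the second, because
$$
\partial_u[h,\partial_uh']=[\partial_uh,\partial_uh']=\tfrac12\partial_u^2[h,h']=0.
$$

Consider the bundle $J^1\times\R$ of contact forms $e^\rho\theta_0$. The field $Z_h$ lifts to $Z_h-(\partial_uh)\,\partial_\rho$, and $\fG\oplus\R\partial_\rho$ acts transitively. The lifts of the ideal $\fI$ span an invariant foliation. By the claim, $\rho$ is constant on its leaves. Let $Y_0$ be the local space of leaves. Since $1\in\fI$, the space $\fG_{-1}\oplus\R\partial_\rho$ acts on $Y_0$ by commuting fields which span the tangent space. Hence the pseudogroup $\Gamma$ induced on $Y_0$ contains the translations, in suitable coordinates.

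Now lift the formal charts of $M$ to its bundle $\tilde M$ of positive contact forms, and compose them with constant rescalings. They define a foliation of $\tilde M$, with local space of leaves $Y$. They also induce jets of charts of $Y$. Modulo the jet groups of $\Gamma$, these jets have zero derivative along the leaves, because this holds in the model. So $Y$ carries an almost $\Gamma$-structure which is formally standard at every point. Theorem \ref{GS} gives an equivalence $\psi:Y\to Y_0$.

Regard $\rho\circ\psi$ as a function on $\tilde M$. At each point it equals $\rho$ plus a constant in some formal chart. So one of its level sets is a contact form $\theta$ which, in some formal chart at each point, is a constant multiple of $\theta_0$. A dilation makes this multiple $1$. Thus the Reeb field of $\theta$ preserves $\cE$, and the quotient is a formally flat line of forms on a symplectic manifold. By Theorem \ref{GS} this line is constant in Darboux coordinates $(x,p)$, and then $\theta=du-\sum p_i\,dx_i$.
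\end{proof}

Together with \eqref{upper}, this proves the upper bound in Theorem \ref{order}(1).

For Theorem \ref{order}(3), the stabilizer of a closed complex orbit is reductive by Matsushima's criterion. By Lemma \ref{red} the syzygies are then generated in weights at most $4$. Propositions \ref{step} and \ref{smooth} finish the proof.

\subsection{Obstructions of high order}

Let $F=F_{\omega_0}$, and let $B(x)$ be a symmetric matrix with $B(0)=0$. The polynomial $F(A+B(x))$ defines a structure and an equation of constant type. By \eqref{shift}, both are $k$-flat under the following condition:
\begin{itemize}
\item[$(*)$] for each $x_0$ there is a function $h(x)$ such that all the linear forms on which $F$ depends vanish on $B+\Hess h$ to order $>k$ at $x_0$.
\end{itemize}
If the structure is locally constant, so is the equation. It is therefore enough to obstruct the latter.

Let $G$ be the group of conformally symplectic maps which preserve $\R\omega_0$. Let $\mathcal O$ be the $G$-orbit of the Lagrangian plane $A=0$.

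\begin{Lem}\label{orbit}
If the equation $F(\Hess u+B(x))=0$ is locally constant, there is a function $u$ with $\Hess u(0)=0$ such that $\Hess u(x)+B(x)\in\mathcal O$ for all small $x$.
\end{Lem}

\begin{proof}
For a constant equation, each Lagrangian plane in $C$ is tangent to a Legendrian orbit of a subgroup of the Heisenberg group. Along this submanifold, the pair formed by the equation and the tangent plane has constant linear type. Transport this property to our equation, and apply it to the plane $A=0$ at the origin. The submanifold is the $1$-graph of a function $u$. The pair at the point $x$ is isomorphic to $(\R\omega_0,\Hess u(x)+B(x))$.
\end{proof}

For an operator $P$ of order two with constant coefficients, let $[P]$ be the linear form on symmetric matrices defined by $[P](\Hess u)=Pu$.

\begin{Prop}\label{univ}
Let $f_1,\dots,f_l$ be linearly independent real quadrics in $m$ variables which have a minimal syzygy of degree $d\geq3$. Then $\kappa(n)\geq d-2$ and $\kappa^c(n)\geq d-2$ for all $n\geq m+l$.
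\end{Prop}

\begin{proof}
Write $f_a=\sum f_a^{ij}\partial_i\partial_j$, acting on $x_1,\dots,x_m$. Add variables $y_1,\dots,y_l$, and $n-m-l$ further variables which will not appear. Put
$$
F=\sum_{a,i,j}f_a^{ij}\big(A_{x_ix_j}A_{y_ay_a}-A_{x_iy_a}A_{x_jy_a}\big).
$$
This is a combination of minors.

By duality there is a family $\varphi=(\varphi_a)$ of homogeneous polynomials in $x$, of degree $d-2$, with two properties. It is killed by all the syzygies of degree $d$ which are multiples of lower ones, and it is not killed by some syzygy $P$ of degree $d$. The first property implies that every syzygy of degree $<d$ kills $\varphi$ identically. So, as in \eqref{dual}, the system $f_ah=-\varphi_a$ can be solved to order $d-3$ at every point. Choose $B(x)$ in the $x$-block, with $[f_a](B)=\varphi_a$ and $B(0)=0$. Then $(*)$ holds with $k=d-3$.

The plane $A=0$ is a singular point of the hypersurface $F=0$ of the Lagrangian Grassmannian. Hence so is every point of $\mathcal O$, and $[f_a]=\partial F/\partial A_{y_ay_a}$ vanishes on $\mathcal O$. If the equation were locally constant, Lemma \ref{orbit} would give a function $u$ with $f_au+\varphi_a=0$ for all $a$. Applying $P$ gives a contradiction.
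\end{proof}

For each $r\geq1$, Koh \cite{Ko} constructed an ideal generated by $22r-3$ quadrics and one linear form in $22r-1$ variables, which has a minimal first syzygy of degree at least $2^{2^{r-1}}$ (see also \cite{MP}). For $r\geq2$ this degree is at least $4$, so such a syzygy remains after the linear form is eliminated. Proposition \ref{univ} then applies for $n\geq44r-5$. Taking $r=\lfloor(n+5)/44\rfloor$ gives the lower bound of Theorem \ref{order}(1) for $n>88$. For $n\leq88$ that bound is trivial.

Five variables already suffice for an obstruction of order three. Take the variables $s,t,y_1,\dots,y_{n-2}$, and put
$$
D_1=\partial_s,\qquad D_2=\partial_t,\qquad D_3=-\partial_s-\partial_t,\qquad D_4=D_1.
$$

\begin{Prop}\label{five}
For $n\geq5$ the equation
$$
\sum_{(i,j,k)}(D_iu_{y_i})\,u_{y_jy_k}+\sum_{i=1}^3D_{i+1}u_{y_i}+s^2t=0,
$$
where $(i,j,k)$ runs over the cyclic permutations of $(1,2,3)$, is a $2$-flat Monge-Amp\`ere equation which is not locally constant. The same holds for the corresponding structure.
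\end{Prop}

\begin{proof}
Put $Y_r=\partial_{y_r}$, $f_i=D_iY_i$ for $i\leq3$, and $f_4=\sum_{i\le3}D_{i+1}Y_i$. Let
$$
F=\sum_{(i,j,k)}[f_i][Y_jY_k]+[f_4].
$$
Substituting $D_3=-D_1-D_2$ shows that the quadratic part is a sum of two minors. Call \emph{mixed} the entries $A_{sy_r}$ and $A_{ty_r}$. The equation is $F(\Hess u+B)=0$, where $B$ has only mixed entries, $[f_i](B)=0$ for $i\leq3$, and $[f_4](B)=s^2t$.

Take $h=y_1g_1(t)+y_2g_2(s)+y_3g_3(s-t)$. Then $f_ih=0$ for $i\leq3$, $Y_jY_kh=0$, and
$$
f_4h=g_1'(t)-g_2'(s)+g_3'(s-t).
$$
This can be any polynomial in $(s,t)$ of degree at most $2$. So $(*)$ holds with $k=2$.

We next show that $[f_1],\dots,[f_4]$ vanish on $\mathcal O$ near $0$. The torus which scales $(s,t)$, and scales $(p_s,p_t)$ inversely, preserves $\R\omega_0$. So the Lie algebra of $G$ is graded, with degrees from $-2$ to $2$, and its elements of non-zero degree annihilate $\omega_0$. We examine each degree.

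In negative degree the Hamiltonians vanish on $p=0$, so they fix the plane $A=0$. In degree $0$ the plane spanned by $\partial_s,\partial_t$ is preserved, so $A=0$ is moved to matrices with zero rows $s$ and $t$. In degree $2$ we have translations of the $(s,t)$-block, which do not change the $[f_i]$.

An element of degree $1$ acts on $F$ as $\partial_M+\delta$. Here $M$ is a matrix with only mixed entries, and $\delta$ is the derivation induced by $D_i\mapsto\sum_rd_{ir}Y_r$ and $Y_r\mapsto0$, with $d_{1r}+d_{2r}+d_{3r}=0$. The equation $(\partial_M+\delta)F=0$ splits according to the degree in $A$:
$$
\sum_{(i,j,k),\,r}d_{ir}[Y_rY_i][Y_jY_k]=0,
$$
$$
\sum_{(i,j,k)}[f_i](M)\,[Y_jY_k]+\sum_{i,r}d_{i+1,r}[Y_rY_i]=0,\qquad [f_4](M)=0.
$$
The first relation gives $d_{ii}=0$, and $d_{ir}=0$ for $r>3$. The coefficient of $[Y_i^2]$ in the second gives $d_{i+1,i}=0$. Hence $\delta=0$, and then $[f_i](M)=0$ for all $i\leq4$.

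Near $0$, the orbit $\mathcal O$ is obtained by applying first elements of degree $0$, then elements of positive degree. So the four forms $[f_i]$ vanish on it.

If the equation were locally constant, Lemma \ref{orbit} would give $u$ with $f_1u=f_2u=f_3u=0$ and $f_4u=-s^2t$. The first three equations imply $D_1D_2D_3f_4u=0$. But $D_1D_2D_3(s^2t)=-2$.
\end{proof}

It remains to show that $\kappa(3)=2$. Consider a $2$-flat structure in dimension $6$. The rank of $q_\omega$ is constant. At the origin of each chart of Definition \ref{kflat}, the forms $d\omega$ and $d\check\omega$ vanish, and so do the first and second derivatives of $q_\omega$. So $q_\omega$ is flat, by the criterion at the beginning of Section 4, and Theorem \ref{main} applies.

On the other hand, a non-flat Calabi-Yau threefold, such as Stenzel's $T^*S^3$ \cite{St}, is not locally constant. It is $1$-flat, because $\Omega$ and $\omega$ are constant to first order in normal coordinates, and these can be made Darboux by a correction of order three. This completes the proof of Theorem \ref{order}.

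\section{Annex}

\begin{Lem}\label{dich}
Let $\fG$ be the algebra of polynomial contact symmetries of $\R\omega_0$. If $\omega_0$ has no linear factor, then $\partial_u^2\fG=0$ or $\dim\fG<\infty$.
\end{Lem}

\begin{proof}
Let $\Sigma=\{v\in V^*_\C:v^2\in\fh_\C\}$. It is the common zero set of $\fh^\perp$.

If $\Sigma=\{0\}$, then $\fG$ is finite dimensional. This is a special case of a theorem of Tanaka \cite{Ta}, and here is a short proof. The graded dual of $\fG$ is $R=\cU/\cU\fh^\perp$. By the Nullstellensatz $R/\partial_uR$ is finite dimensional, so $R$ is finitely generated over $\R[\partial_u]$. Then $R/(\partial_u-1)R$ is a finite dimensional module over a Weyl algebra, and is therefore zero. So $R$ is a torsion module, and $\dim R<\infty$.

Now suppose that $\Sigma\neq\{0\}$ and $\partial_u^2\fG\neq0$. The space $\partial_u^2\fG$ is graded and stable under $\fG_{<0}$, so it contains $1$. Hence there is $h\in\fG_2$ with $\partial_uh=E+S$, where $E=2u-\sum x_ip_i$ generates the dilations and $S\in\fh$. The flow of $S$ preserves $\Sigma$. By Borel's fixed point theorem there is $v\neq0$ in $\Sigma$ with $[S,v]=\mu v$. All the powers $v^k$ lie in $\fG_\C$, and
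$$
\partial_u[h,v^k]=[E+S,v^k]=(k-2+k\mu)\,v^k.
$$
The factor is non-zero for $k=2$ or for $k=3$. So some $g\in\fG_\C$ satisfies $\partial_ug=v^k$, with $k\geq2$.

For $Q,Q'\in\fh^\perp$, the commutator in $\cU$ is $\pm\{Q,Q'\}\,\partial_u$, where $\{\,,\}$ is the Poisson bracket of quadratic functions on $V^*$. Applying it to $g$ gives $\{Q,Q'\}(v)=0$. So the differentials $d_vQ$, for $Q\in\fh^\perp$, span an isotropic space. Its annihilator $T=\{w:vw\in\fh_\C\}$ is therefore coisotropic. Since $v\in T$, the space $T$ contains a Lagrangian subspace through $v$.

Choose complex Darboux coordinates in which this subspace is spanned by $x_1,\dots,x_n$ and $v=x_1$. The elements $x_1x_j\in\fh_\C$ are nilpotent, so they annihilate $\omega_0$. Hence $F_{\omega_0}$ does not depend on the first row of $A$, which means that $dx_1$ divides $\omega_0$. The space of linear factors is defined over $\R$, so this contradicts the hypothesis.
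\end{proof}

\begin{Lem}\label{red}
If $\fh\subset\fsp(V)$ acts completely reducibly, the syzygies of $\fh^\perp$ in $S(V)$ are generated in degrees at most $4$.
\end{Lem}

\begin{proof}
Complexify, and decompose $V=\bigoplus V_i$ into irreducible subspaces. View $c\in\fG_1$ as a symmetric map $V\times V\to V$ with $c(x,\cdot)\in\fh$ for all $x$. For $i\neq j$ we have $c(V_i,V_j)\subset V_i\cap V_j=0$.

Suppose that $c(V_i,V_i)\neq0$. Then $\fh$ contains a non-zero element which has image in $V_i$ and kills $V_i'=\bigoplus_{j\neq i}V_j$. Its image also lies in $(V_i')^\perp$, so $V_i=(V_i')^\perp$ by irreducibility. Thus $V_i$ is symplectic. An irreducible complex linear Lie algebra with non-zero first prolongation is $\mathfrak{sl}$ or $\fsp$, or else contains the scalars \cite{KN}. Hence $\fh|_{V_i}=\fsp(V_i)$. The elements of $\fh$ supported on $V_i$ form a non-zero ideal of this simple algebra, so $\fsp(V_i)\subset\fh$. Consequently, in degrees at least $3$, $\fG$ is the direct sum of the spaces of polynomials on these particular $V_i$.

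By the Koszul complex, the minimal syzygies of degree $d$ are dual to a quotient: the closed $2$-forms with coefficients in $\fG_{d-4}$, modulo the differentials of $1$-forms with coefficients in $\fG_{d-3}$. Let $d\geq5$. Such a $2$-form is a sum $\sum\eta_i$, where the coefficients of $\eta_i$ are functions on $V_i$, and each $\eta_i$ is closed. Expand $\eta_i$ in the differentials of the linear coordinates on $V_i'$. Its components are closed forms on $V_i$ with homogeneous coefficients of positive degree. By the Poincar\'e lemma on $V_i$, each is zero or exact. So the quotient vanishes.
\end{proof}

\end{document}
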